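\documentclass[reqno]{amsart}
\usepackage{amssymb,amsmath,amsthm,paralist}
\usepackage[colorlinks,citecolor=blue,urlcolor=blue]{hyperref}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\Cov}{Cov}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\renewcommand{\P}{\mathrm{P}}
\newcommand{\E}{\mathrm{E}}
\newcommand{\1}{\mathbf{1}}
\renewcommand{\d}{{\rm d}}
\newcommand{\e}{{\rm e}}
\newcommand{\eps}{\varepsilon}
\newtheorem{stat}{Statement}[section]
\newtheorem{proposition}[stat]{Proposition}
\newtheorem{corollary}[stat]{Corollary}
\newtheorem{theorem}[stat]{Theorem}
\newtheorem{lemma}[stat]{Lemma}
\theoremstyle{definition}
\newtheorem{OP}[stat]{Open Problem}
\numberwithin{equation}{section}
\title[Exact tails of Gaussian passage times]{Exact tails for the passage times of self-similar Gaussian processes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

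\begin{abstract}
Let $X$ be a continuous, $\alpha$-self-similar Gaussian process, and let $T_{c,\beta}$ be the first time after $1$ at which $|X(t)|$ exceeds $ct^\beta$. Khoshnevisan and Lee showed that $\P\{T_{c,\alpha}>t\}=t^{-\lambda(c)+o(1)}$. We prove that: (i) If $X$ is H\"older continuous in $L^2$ and the correlation of $X(1)$ and $X(t)$ decays like a large enough power of $1/\log t$, then $t^{\lambda(c)}\P\{T_{c,\alpha}>t\}$ has a positive and finite limit, so that the critical moment is infinite; (ii) Under a spectral condition, which every fractional Brownian motion satisfies, the convergence has a polynomial rate; and (iii) If $\beta<\alpha$, then strong local nondeterminism gives a stretched exponential tail, with an optimal exponent. The first two results extend Breiman's exact power law for Brownian motion to non-Markovian processes. An example shows that strong local nondeterminism cannot replace the decay of correlations in (i).
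\end{abstract}
\maketitle

\section{Introduction}

Let $W$ be a standard Brownian motion and $T_c=\inf\{t\ge1:|W(t)|>c\sqrt t\}$. Following work of Blackwell and Freedman \cite{BF} on coin tossing, Breiman \cite{Breiman} and Shepp \cite{Shepp} found a function $\lambda_W$, with $\lambda_W(1)=1$, such that
\begin{equation}\label{BS}
\E(T_c^\mu)<\infty\quad\text{if and only if}\quad\mu<\lambda_W(c).
\end{equation}
Breiman's argument gives the exact power law $\P\{T_c>t\}\sim Ct^{-\lambda_W(c)}$. It rests on the spectral theory of a killed Ornstein--Uhlenbeck process, and hence on the Markov property. Our aim is to prove this power law without that property.

Throughout, $X=\{X(t)\}_{t\ge0}$ is a continuous centered Gaussian process, self-similar with index $\alpha>0$, and $\Var[X(1)]>0$. For $c,\beta>0$ we set
\[
T_{c,\beta}=\inf\{t\ge1:\ |X(t)|>ct^\beta\}.
\]
The Lamperti transform $Y(u)=\e^{-\alpha u}X(\e^u)$ is stationary. We write
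\[
\varrho(u)=\E[Y(0)Y(u)]=\int_\R\e^{iu\xi}\,\sigma(\d\xi)
\]
for its covariance, so that $\sigma$ is its spectral measure.

The closest earlier work is that of Khoshnevisan and Lee \cite[Theorem 1.1]{KL}. They proved that $0<\P\{T_{c,\beta}=\infty\}<1$ when $\beta>\alpha$, and that
\begin{equation}\label{KL}
\P\{T_{c,\alpha}>t\}=t^{-\lambda(c)+o(1)}\qquad\text{as }t\to\infty,
\end{equation}
where $\lambda:(0,\infty)\to[0,\infty)$ is convex, nonincreasing, and vanishes at infinity. The rest of their theorem assumes strong local nondeterminism \cite{Pitt}: for some $\ell>0$,
\[
\Var(X(t)\mid X(r);\,0<r<s)\ge\ell(t-s)^{2\alpha}\qquad\forall\,0<s<t.
\tag{\textsc{slnd}}\label{SLND}
\]
Under \eqref{SLND} they showed that $\lambda$ decreases strictly from $\infty$ to $0$, and that $\E\exp(A|\log T_{c,\beta}|^2)<\infty$ for $\beta<\alpha$ and small $A>0$.

The estimate \eqref{KL} underlies their later work on slow points \cite{KL2,KL3}. It does not decide whether $T_{c,\alpha}$ has a moment of order $\lambda(c)$, and to our knowledge it has not been sharpened, even for fractional Brownian motion (fBm). Feldheim, Feldheim, and Mukherjee \cite{FFM} study $\lambda$ as the ``ball exponent'' of $Y$, also on the logarithmic scale. For the different problem of a constant one-sided barrier, M\"onch \cite{Monch} recently obtained an exact power law for fBm of index below $\frac12$.

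We use three conditions. The first is that, for some $\delta\in(0,1]$,
\[
\E\left(|X(t)-X(s)|^2\right)\lesssim|t-s|^{2\delta}\qquad\forall s,t\in[1,2].
\tag{\textsc{h}}\label{H}
\]
It implies that $\E(|Y(u)-Y(v)|^2)\lesssim|u-v|^{2\delta}$. The second adds decay of correlations:
\[
\text{\eqref{H} holds, and }|\varrho(u)|\lesssim(1+|u|)^{-p}\text{ for some }p>\frac52+\frac1{2\delta}.
\tag{\textsc{dec}}\label{DEC}
\]
In the original time scale, the correlation of $X(1)$ and $X(t)$ need only be $O((\log t)^{-p})$. The third condition concerns the analytic extension of the spectral density, $S(z)=(2\pi)^{-1}\int\e^{-izu}\varrho(u)\,\d u$. It asks that, for some $\kappa>0$,
\[
\int_\R\e^{\kappa|u|}|\varrho(u)|\,\d u<\infty\quad\text{and}\quad
|S(\xi-i\kappa)-S(\xi)|\le\tfrac12S(\xi)\quad\forall\xi\in\R.
\tag{\textsc{an}}\label{AN}
\]

\begin{theorem}\label{th:main}
\begin{compactenum}[\rm(1)]
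\item Let $\beta<\alpha$ and $c>0$. Then $T_{c,\beta}$ has moments of every order if and only if $\{X(t)\}_{t\ge0}$ spans an infinite-dimensional space. There are $A,A'>0$ such that, for all large $t$,
\begin{align*}
\P\{T_{c,\beta}>t\}&\le\exp(-At^{(\alpha-\beta)/\alpha})&&\text{under \eqref{SLND}},\\
\P\{T_{c,\beta}>t\}&\ge\exp(-A't^{(\alpha-\beta)/\delta})&&\text{under \eqref{H}};
\end{align*}
\item Under \eqref{DEC} there is a continuous function $C:(0,\infty)\to(0,1]$, with $C(c)\to1$ as $c\to\infty$, such that for every $c_0>0$,
\[
\P\{T_{c,\alpha}>t\}=C(c)\,t^{-\lambda(c)}\,(1+o(1))\qquad\text{as }t\to\infty,
\]
uniformly for $c\ge c_0$;
\item Under \eqref{AN}, the conclusion of {\rm(2)} holds with $O(t^{-\kappa/3})$ in place of $o(1)$; and
\item If $\sigma$ is singular, then $\lambda\equiv0$. Otherwise $\lambda$ is a strictly decreasing bijection of $(0,\infty)$.
\end{compactenum}
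\end{theorem}

In particular, \eqref{BS} extends in full, including its endpoint.

\begin{corollary}\label{cor:main}
Assume \eqref{DEC} or \eqref{AN}, and let $c,\mu>0$. Then $\E(T_{c,\alpha}^\mu)<\infty$ if and only if $\mu<\lambda(c)$. Moreover, for every $x\ge1$,
\[
\lim_{\mu\uparrow\lambda(c)}(\lambda(c)-\mu)\E(T_{c,\alpha}^\mu)=\lambda(c)C(c),\qquad
\lim_{t\to\infty}\P(T_{c,\alpha}>xt\mid T_{c,\alpha}>t)=x^{-\lambda(c)}.
\]
\end{corollary}

Parts (2) and (3) are the main contribution, and neither assumes \eqref{SLND}. Parts (1) and (4) sharpen the remaining assertions of \cite{KL} about $\beta\le\alpha$ by known methods. The bounds in (1), whose exponents match when $\delta=\alpha$, adapt the small-ball arguments of Monrad and Rootz\'en \cite{MR} and Talagrand \cite{T95}. See Lifshits and Linde \cite{LL} for finer weighted small-ball results for fBm. The positivity criterion in (4) is due to \cite{FFM} when $\sigma$ has a logarithmic moment of order greater than one, and our proof uses their theorem.

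The proofs are in \S\ref{sec:proofs}. In \S\ref{sec:ex} we verify \eqref{DEC} and \eqref{AN} for every fBm, and \eqref{DEC} for the stochastic PDEs of \cite{KL}, some of which fail \eqref{SLND}. We also construct a process that satisfies \eqref{SLND} and \eqref{H} but has a finite critical moment.

\section{Proofs of Theorem \ref{th:main} and Corollary \ref{cor:main}}\label{sec:proofs}

We treat the four parts in order, after collecting some Gaussian inequalities. By a \emph{box} we mean an event of the form $\bigcap_j\{|\zeta_j|\le b_j\}$, where the countably many $\zeta_j$ belong to the centered Gaussian space under discussion. Let $B$ be a box of positive probability.
\begin{compactenum}[(G1)]
\item For every box $B'$ we have $\P(B'\mid B)\ge\P(B')$. This is Royen's correlation inequality \cite{Royen}. It implies that $\E(\zeta^2\mid B)\le\E(\zeta^2)$ for every $\zeta$ in the Gaussian space.
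\item If $\zeta^*=\sup_j|\zeta_j|$, then $x\mapsto\log\P(\zeta^*\le x\mid B)$ is concave. This follows from the log-concavity of Gaussian measures \cite{Borell}.
\item If $\zeta$ is a vector from the Gaussian space with covariance matrix $\Sigma$, and $F$ is $K$-Lipschitz for the Euclidean norm, then $\Var(F(\zeta)\mid B)\le K^2\|\Sigma\|$, where $\|\Sigma\|$ is the operator norm.
\end{compactenum}
For finitely many constraints, (G3) is the Brascamp--Lieb inequality \cite{BL} for a standard normal vector conditioned on a convex set. A general box is a decreasing limit of such events.

\begin{lemma}\label{lem:Lip}
Suppose that $\P\{\zeta^*\le c_0/2\}\ge q>0$. For every box $B$ of positive probability, the function $x\mapsto\P(\zeta^*\le x\mid B)$ and its logarithm are Lipschitz on $[3c_0/4,\infty)$, with constant $4|\log q|/c_0$.
\end{lemma}

\begin{proof}
By (G1) and (G2), the logarithm is concave and nondecreasing on $[c_0/2,\infty)$, with values in $[\log q,0]$. This bounds its slope beyond $3c_0/4$. The exponential function is $1$-Lipschitz on $(-\infty,0]$.
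\end{proof}

Define
\[
f_c(u)=\P\Big\{\sup_{[0,u]}|Y|\le c\Big\},\qquad g(u)=g_c(u)=\log f_c(u)+\lambda(c)u.
\]
As shown in \cite[\S2.3]{KL}, $f_c$ is positive and supermultiplicative. By (G2) it is continuous in $c$, so that $\P\{T_{c,\alpha}>\e^u\}=f_c(u)$. Thus \eqref{KL} and $f_c(nu)\ge f_c(u)^n$ give
\begin{equation}\label{g}
g\le0\quad\text{and}\quad g(u)=o(u)\text{ as }u\to\infty.
\end{equation}

\subsection{The subcritical case}

\begin{proof}[Proof of part {\rm(1)}]
Suppose that the span of $X$ has dimension at least $k$. By stationarity there are $u_1,\dots,u_k\le0$ such that $(Y(u_i))_{i\le k}$ has a bounded density. For large $t$, the event $\{T_{c,\beta}>t\}$ forces $\max_i|Y(u_i+\log t)|\lesssim t^{\beta-\alpha}$, and so its probability is $O(t^{-k(\alpha-\beta)})$. If the dimension is exactly $k$, let $\zeta=(\zeta_1,\dots,\zeta_k)$ be an orthonormal basis. Then $\sup_\R|Y|\le\varrho(0)^{1/2}|\zeta|$, whence $\P\{T_{c,\beta}>t\}\gtrsim t^{-k(\alpha-\beta)}$. This proves the assertion about moments.

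Assume \eqref{SLND}. Put $h=(ct^\beta)^{1/\alpha}$, $n=\lfloor(t-1)/h\rfloor$, and $t_j=1+jh$. Given the path up to time $t_{j-1}$, the variable $X(t_j)$ is normal with variance at least $\ell c^2t^{2\beta}$. A symmetric interval is most likely when the mean is zero. Hence, with $\zeta$ standard normal,
\[
\P\{T_{c,\beta}>t\}\le\P\Big\{\max_{1\le j\le n}|X(t_j)|\le ct^\beta\Big\}\le\P\{|\zeta|\le\ell^{-1/2}\}^n.
\]
Since $n\sim c^{-1/\alpha}t^{(\alpha-\beta)/\alpha}$, the upper bound follows.

Under \eqref{H}, Talagrand's bound \cite[Lemma 2.2]{T95} gives $M$ such that $f_x(1)\ge\exp(-Mx^{-1/\delta})$ for $0<x\le c$; see \cite[\S2.4]{KL}. By (G1),
\[
\P\{T_{c,\beta}>t\}\ge\prod_{1\le k\le1+\log t}f_{c\exp(-(\alpha-\beta)k)}(1).
\]
Summing a geometric series gives the lower bound.
\end{proof}

\subsection{The critical case}\label{sec:crit}

Fix $c_0>0$, and let $c\ge c_0$. The constants in this subsection and the next may depend on $c_0$ and on the law of $X$, but not on $c$. The substance of part (2) is the following.

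\begin{proposition}\label{pr:crit}
Under \eqref{DEC}, $g_c(u)$ has a finite limit as $u\to\infty$, uniformly for $c\ge c_0$.
\end{proposition}

The proof takes four lemmas. The first two show that the long-range correlations across a given time can be removed at a small \emph{relative} cost in probability. The third shows that the constraints to the right of that time are then felt on the left only through finitely many Gaussian variables. The fourth deduces that the conditioned process forgets distant constraints.

Trading long-range dependence for a small change of level is a familiar device, known as sprinkling; see Muirhead \cite{Muirhead} and the references there. We need a version whose cost is summable over the whole line. Write $\|\varphi\|_k=\sup_{[k,k+1)}|\varphi|$ for $k\in\Z$.

\begin{lemma}\label{lem:Delta}
For every $\eps'>0$ there are an integer $a\ge1$, numbers $d_k\ge0$ with $\sum_{k\in\Z}d_k\le\eps'$, and a centered Gaussian process $\Delta$, independent of $Y$ and continuous on each of $(-\infty,0)$ and $[0,\infty)$, such that:
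\begin{compactenum}[\rm(a)]
\item $\P\{\|\Delta\|_k\le d_k\ \forall k\in\Z\}\ge1-\eps'$;
\item $\E(\Delta(u)^2)\to0$ as $|u|\to\infty$; and
\item $Z=Y+\Delta$ satisfies $\E[Z(u)Z(v)]=0$ whenever $u<0$ and $v\ge a$.
\end{compactenum}
\end{lemma}

\begin{proof}
Let $\chi:\R\to[0,1]$ be smooth and even, equal to $1$ on $[-1,1]$ and to $0$ off $(-2,2)$. For $n\ge0$ put $\chi_n(u)=\chi(2^{-n-1}u)-\chi(2^{-n}u)$. This function is supported in $2^n\le|u|\le2^{n+2}$. We have
\[
\varrho(u)\chi_n(u)=\int_\R\e^{iu\xi}w_n(\xi)\,\d\xi,\qquad w_n=\sigma*\big(2^n\omega(2^n\,\cdot\,)\big),
\]
for a fixed real, even Schwartz function $\omega$. Plancherel's theorem gives $\|w_n\|_{L^2}\lesssim2^{-n(p-1/2)}$.

Let $0<\theta<\gamma<2\delta$. Since $|\xi|^\gamma\propto\int_0^\infty(1-\cos u\xi)u^{-1-\gamma}\,\d u$, condition \eqref{H} implies that $\int|\xi|^\gamma\sigma(\d\xi)<\infty$. Therefore $\int(1+|\xi|)^\gamma|w_n(\xi)|\,\d\xi$ is bounded in $n$. Splitting at $|\xi|=R\ge1$, we find that
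\[
v_n:=\int_\R(1+|\xi|)^\theta|w_n(\xi)|\,\d\xi\lesssim R^{\theta+1/2}2^{-n(p-1/2)}+R^{\theta-\gamma}.
\]
The choice $R^{\gamma+1/2}=2^{n(p-1/2)}$ yields
\[
v_n\lesssim4^{-bn},\qquad\text{where}\quad b=\frac{(p-\frac12)(\gamma-\theta)}{2\gamma+1}.
\]
The condition on $p$ lets us take $\theta$ near $0$ and $\gamma$ near $2\delta$ so that $b>1$. Fix $b'\in(1,b)$.

Let $U_n^+$ and $U_n^-$ be stationary Gaussian processes whose spectral densities are the positive and negative parts of $w_n$. We take all of them to be independent of each other and of $Y$. Their variances are at most $v_n$, and $\E(|U_n^\pm(u)-U_n^\pm(v)|^2)\le4v_n|u-v|^\theta$. With $\operatorname{sgn}(0)=1$, set
\[
\Delta_n(u)=\chi(2^{-n-2}u)\left[U_n^-(u)+\operatorname{sgn}(u)U_n^+(u)\right].
\]
If $u<0\le v$ and $\chi_n(v-u)\ne0$, then $|u|,|v|\le2^{n+2}$, and both cutoff factors equal $1$. Hence
\begin{equation}\label{cross}
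\E[\Delta_n(u)\Delta_n(v)]=-\varrho(v-u)\chi_n(v-u)\qquad\forall u<0\le v.
\end{equation}
Dudley's entropy bound and Gaussian concentration \cite{Ledoux} show that the $U_n^\pm$ have continuous versions, and that for some constant $K$,
\[
\P\{\|\Delta_n\|_k>2^{-b'n}\}\le K\exp\big(-4^{(b-b')n}/K\big)\qquad\forall n,k.
\]
Also, $\|\Delta_n\|_k=0$ unless $-2^{n+3}\le k<2^{n+3}$. So these probabilities are summable over $(n,k)$, and $\Delta=\sum_{n\ge N}\Delta_n$ converges uniformly a.s. It also converges pointwise in $L^2$. Put
\[
d_k=\sum_{n\ge N}2^{-b'n}\1_{\{-2^{n+3}\le k<2^{n+3}\}}.
\]
Since $b'>1$, both $\sum_kd_k\le\eps'$ and (a) hold when $N$ is large. Part (b) holds because $\E(\Delta(u)^2)\le\sum_{n:\,2^{n+3}>|u|}v_n$. Finally, \eqref{cross} gives $\E[Z(u)Z(v)]=\varrho(v-u)\chi(2^{-N}(v-u))$ for $u<0\le v$. This proves (c) with $a=2^{N+1}$.
\end{proof}

A \emph{window} is a finite, possibly empty, union of bounded intervals $[x,y)$. For a window $J$ let
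\[
A(J)=\{|Y|\le c\text{ on }J\},\qquad\tilde A(J)=\{|Z|\le c\text{ on }J\},\qquad\P_J=\P(\,\cdot\mid A(J)),
\]
and let $\E_J$ be the expectation under $\P_J$. The total variation distance between two laws is the supremum of their difference over all events. Put $q=\frac12f_{c_0/4}(1)>0$.

\begin{lemma}\label{lem:compare}
For every $\eps\in(0,1)$ we can choose $\Delta$ and $a$ in Lemma \ref{lem:Delta} so that $\P\{\|Z\|_k\le c_0/2\}\ge q$ for all $k$, and for every window $J$,
\[
\P(A(J)\cap\tilde A(J))\ge(1-\eps)\max\{\P(A(J)),\P(\tilde A(J))\}.
\]
\end{lemma}

\begin{proof}
Take $\eps'\le\min(1/2,c_0/4)$ such that $(1-\eps')q^{4\eps'/c_0}\ge1-\eps$, and let $E$ be the box in Lemma \ref{lem:Delta}(a). The first claim follows from the independence of $Y$ and $E$.

Let $V$ be either $Y$ or $Z$, and let $B=\{|V|\le c-d_k\text{ on }J\cap[k,k+1)\ \forall k\}$. We lower the level on one unit interval at a time, and apply Lemma \ref{lem:Lip} conditionally on the constraints on the other intervals. This gives
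\[
\P(B)\ge q^{4\eps'/c_0}\,\P\{|V|\le c\text{ on }J\}.
\]
Now $B\cap E\subseteq A(J)\cap\tilde A(J)$, and $\P(B\cap E)\ge(1-\eps')\P(B)$ by (G1).
\end{proof}

The lemma shows that $\P(A(J))$ and $\P(\tilde A(J))$ agree up to a factor of $1-\eps$, and that $\P_J$ and $\P(\,\cdot\mid\tilde A(J))$ are within $\eps$ in total variation. If $J\subset(-\infty,0)$ and $J'\subset[a,\infty)$ are windows, then $\tilde A(J)$ and $\tilde A(J')$ are independent. Together with (G1), this yields
\begin{equation}\label{decouple}
1\le\frac{\P(A(J\cup J'))}{\P(A(J))\,\P(A(J'))}\le(1-\eps)^{-3}.
\end{equation}

Let $\mathcal Z$ be the $\sigma$-algebra generated by $\{Z(u)\}_{u<0}$, and write $J^-=J\cap(-\infty,0)$.

\begin{lemma}\label{lem:cut}
Let $\eps$, $\Delta$, and $a$ be as in Lemma \ref{lem:compare}. There are $\Lambda\ge1$ and a vector $M=(M_1,\dots,M_n)$ from the closed linear span of $\{Z(u)\}_{u<0}$ with the following property. For every window $J\supseteq[0,a)$ there is a $\Lambda$-Lipschitz function $\psi_J:\R^n\to[\Lambda^{-1},\Lambda]$ such that
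\[
Q_J(E)=\E\big[\psi_J(M)\1_E\mid\tilde A(J^-)\big]\qquad[E\in\mathcal Z]
\]
is a probability measure, and $|\P_J(E)-Q_J(E)|\le2\eps$ for all $E\in\mathcal Z$. Neither $M$ nor $\Lambda$ depends on $J$ or $c$.
\end{lemma}

\begin{proof}
We soften the constraint on $[0,a)$. Let $\tau=\eps q^a/3$ and $Z^*=\sup_{[0,a)}|Z|$. By (G1), $\P\{Z^*\le c_0/2\}\ge q^a$. So Lemma \ref{lem:Lip} provides $h\in(0,1)$ such that $\{c<Z^*\le c+2h\}$ has conditional probability at most $\tau$ given any box. By continuity there are points $0=u_1<\dots<u_{n+1}=a$ such that the box
\[
O=\{|Z(u)-Z(u_i)|\le h\ \ \forall u\in[u_i,u_{i+1}),\ i\le n\}
\]
has probability at least $1-\tau$. Define
\[
\phi(z)=\max\Big\{\tau,\,1-h^{-1}\big(\max_i|z_i|-c\big)_+\Big\},\qquad\Phi=\phi(Z(u_1),\dots,Z(u_n)).
\]
Then
\[
0\le\Phi-\1_{\{Z^*\le c\}}\le\tau+\1_{\{c<Z^*\le c+2h\}}+1-\1_{O}.
\]
Let $B=\tilde A(J^-)$ and $B'=\tilde A(J\cap[a,\infty))$. Given $B\cap B'$, (G1) shows that the right-hand side has mean at most $3\tau=\eps q^a$, and that $\{Z^*\le c\}$ has probability at least $q^a$. Thus the probability measure $Q$ with density proportional to $\Phi\1_{B\cap B'}$ dominates $(1+\eps)^{-1}\P(\,\cdot\mid\tilde A(J))$. It follows that $Q$ is within $2\eps$ of $\P_J$ in total variation.

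It remains to compute $Q$ on $\mathcal Z$. Put $M_i=\E(Z(u_i)\mid\mathcal Z)$ and $\zeta_i=Z(u_i)-M_i$. By Lemma \ref{lem:Delta}(c), the family formed by $\zeta$ and $\{Z(v)\}_{v\ge a}$ is independent of $\mathcal Z$. Hence
\[
\E(\Phi\1_{B'}\mid\mathcal Z)=\P(B')\,\varphi(M),\qquad\text{where}\quad\varphi(x)=\E[\phi(x+\zeta)\mid B'].
\]
The function $\varphi$ is $h^{-1}$-Lipschitz with values in $[\tau,1]$. We may therefore take $\psi_J=\varphi/\E[\varphi(M)\mid B]$ and $\Lambda=1/(h\tau)$.
\end{proof}

The next lemma is the main step. If a distant constraint has a noticeable effect, then it can be detected near every intermediate time by a Lipschitz statistic. The average of many such statistics detects it equally well. But that average is nearly constant under a measure that approximately dominates both conditioned laws. The argument is in the spirit of the principle that a bounded interaction across a cut forces uniqueness of Gibbs states \cite{BLP}.

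\begin{lemma}\label{lem:forget}
For every $\eta\in(0,1)$ there is $L>0$ with the following property. If the windows $J_1,J_2$ contain $[0,L)$ and $J_1^-=J_2^-$, then
\[
|\P_{J_1}(A(G))-\P_{J_2}(A(G))|\le\eta\qquad\text{for every window }G\subset(-\infty,0).
\]
\end{lemma}

\begin{proof}
Let $\eps=\eta^2/100$, and take $\Delta,a,M,\Lambda$ from Lemmas \ref{lem:compare} and \ref{lem:cut}. Write $M=M'+M''$, where the coordinates of $M'$ and $M''$ lie in the closed spans of $Y$ and $\Delta$ respectively. For a finite set $I\subset\R$ let $Y_I=(Y(s))_{s\in I}$. Choose $I$ and a matrix $\Gamma$ such that
\begin{equation}\label{Gamma}
\Lambda^2\big(\E|M'-\Gamma Y_I|^2\big)^{1/2}\le\eps,
\end{equation}
and put $K=1+\Lambda^2\|\Gamma\|$. None of these objects depends on any window.

\emph{Step 1.} Suppose that $J_1,J_2$ agree on $(-\infty,x)$ and contain $[x,x+a)$, and that
\begin{equation}\label{bad}
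|\P_{J_1}(A(G))-\P_{J_2}(A(G))|>\eta
\end{equation}
for some window $G\subset(-\infty,x)$. We claim that there is a $K$-Lipschitz function $F:\R^I\to[-1,1]$ such that
\begin{equation}\label{witness}
\E_{J_1}F(Y_{x+I})-\E_{J_2}F(Y_{x+I})\ge\eta^2/4.
\end{equation}

The claim involves only $Y$, so we may assume that $x=0$. Write $\psi_i=\psi_{J_i}$, $Q_i=Q_{J_i}$, and $B=\tilde A(J_1^-)=\tilde A(J_2^-)$. Lemma \ref{lem:compare}, applied to $J_i$ and $J_i\cup G$, shows that $\P_{J_i}(A(G))$ is within $2\eps$ of $\P(\tilde A(G)\mid\tilde A(J_i))$. The latter is within $3\eps$ of $Q_i(\tilde A(G))$. So the total variation distance between $Q_1$ and $Q_2$ is at least $\eta-10\eps\ge\eta/2$, and
\[
\E\big[|\psi_1(M)-\psi_2(M)|\mid B\big]\ge\eta.
\]
The function $F_0=(\psi_1-\psi_2)/(\psi_1+\psi_2)$ is $\Lambda^2$-Lipschitz and bounded by $1$. By the Cauchy--Schwarz inequality,
\[
\int F_0(M)\,\d(Q_1-Q_2)=\E\left[\frac{(\psi_1-\psi_2)^2}{\psi_1+\psi_2}(M)\ \Big|\ B\right]\ge\frac{\eta^2}2.
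\]
Replacing both $Q_i$ by $\P_{J_i}$ costs at most $8\eps$. Replacing $M'$ by $\Gamma Y_I$ then costs at most $2\eps$, by \eqref{Gamma} and (G1). Under either $\P_{J_i}$, the vector $M''$ is independent of $Y$ and has its unconditional law. Thus $F(y)=\E F_0(\Gamma y+M'')$ satisfies \eqref{witness}.

\emph{Step 2.} The number $\Theta=|I|\sup_u\sum_{j\in\Z}|\varrho(u+j)|$ is finite. Fix an integer $N$ such that $\Lambda K\sqrt{(\Theta+1)/N}\le\eps$. For $R\ge N$ put $x_j=j-R$ and
\[
\mathbf Y=(Y(x_j+s))_{1\le j\le N,\,s\in I},
\]
and define $\mathbf Z$ in the same way from $Z$. By Lemma \ref{lem:Delta}(b), we can fix $R$ so large that all the points $x_j+s$ are negative and
\[
\E|\mathbf Z-\mathbf Y|^2\le\eps^2/K^2\le1.
\]
Summing along rows shows that the covariance matrix of $\mathbf Y$ has norm at most $\Theta$. Hence that of $\mathbf Z$ has norm at most $\Theta+1$.

We show that $L=R+a$ works. If it does not, then after a translation there are windows $J_1,J_2$ that contain $[-R,a)$, agree on $(-\infty,a)$, and satisfy \eqref{bad} for some $G\subset(-\infty,-R)$. Step 1 applies at each $x_j$ and produces a function $F_j$. The average $\bar F(\mathbf Y)=N^{-1}\sum_{j=1}^NF_j(Y_{x_j+I})$ satisfies
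\begin{equation}\label{avg}
\E_{J_1}\bar F(\mathbf Y)-\E_{J_2}\bar F(\mathbf Y)\ge\eta^2/4,
\end{equation}
and $\bar F$ is bounded by $1$ and $K/\sqrt N$-Lipschitz.

Now apply Lemma \ref{lem:cut} to these windows at the origin, with $\psi_i,Q_i,B$ defined as before. The variable $\bar F(\mathbf Z)$ is $\mathcal Z$-measurable. The variable $\psi_1(M)-\psi_2(M)$ is bounded by $\Lambda$ and has mean zero given $B$. Therefore (G3) yields
\[
\left|\int\bar F(\mathbf Z)\,\d(Q_1-Q_2)\right|\le\Lambda\sqrt{\Var(\bar F(\mathbf Z)\mid B)}\le\Lambda K\sqrt{\frac{\Theta+1}N}\le\eps.
\]
As in Step 1, replacing $Q_i$ by $\P_{J_i}$ costs at most $8\eps$, and replacing $\mathbf Z$ by $\mathbf Y$ costs at most $2\eps$. So the left-hand side of \eqref{avg} is at most $11\eps<\eta^2/4$, a contradiction.
\end{proof}

\begin{proof}[Proof of Proposition \ref{pr:crit}]
Fix $\eps\in(0,1)$, take $a$ from Lemma \ref{lem:compare}, and put $\eps_1=3|\log(1-\eps)|$. Define
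\[
\pi(s,t)=\P\big(A([0,a))\ \big|\ A([-s,0)\cup[a,a+t))\big)\qquad\forall s,t>0.
\]
Then $\pi\ge q^a$ by (G1), and $\pi(s,t)=\pi(t,s)$ because $Y$ is reversible and continuous. For every $\eta$, Lemma \ref{lem:forget}, translated by $a$, shows that $|\pi(s,t)-\pi(s,t')|\le\eta$ for all $s>0$ and $t,t'\ge L$. By symmetry, $|\pi(t,t)-\pi(t',t')|\le2\eta$ for such $t,t'$. So $\log\pi(t,t)$ converges as $t\to\infty$, uniformly for $c\ge c_0$.

By \eqref{decouple},
\[
0\le g(2t+a)-2g(t)-\lambda(c)a-\log\pi(t,t)\le\eps_1.
\]
Hence there are a number $b=b(c,\eps)$ and a time $t_*$, the latter independent of $c$, such that
\[
|g(2t+a)-2g(t)-b|\le2\eps_1\qquad\forall t\ge t_*.
\]
Given $t_0\ge t_*$, let $t_{j+1}=2t_j+a$. Then $2^{-j}g(t_j)\to0$ by \eqref{g}, and so
\[
g(t_0)=-\sum_{j=0}^\infty2^{-j-1}\big[g(t_{j+1})-2g(t_j)\big].
\]
Thus $|g(t_0)+b|\le2\eps_1$ for every $t_0\ge t_*$. Since $\eps_1$ can be arbitrarily small, $g$ is uniformly Cauchy at infinity.
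\end{proof}

\begin{proof}[Proof of part {\rm(2)}]
Put $C(c)=\exp(\lim_{u\to\infty}g_c(u))$, which lies in $(0,1]$ by \eqref{g}. For fixed $u$, the function $c\mapsto g_c(u)$ is continuous and tends to $0$ at infinity. Both properties pass to the uniform limit.
\end{proof}

\subsection{The rate of convergence}

Part (3) follows from the next result, exactly as part (2) followed from Proposition \ref{pr:crit}.

\begin{proposition}\label{pr:rate}
Under \eqref{AN}, $|g_c(t')-g_c(t)|\lesssim\e^{-\kappa t/3}$ uniformly for $t'\ge t\ge1$ and $c\ge c_0$.
\end{proposition}

We need a covariance estimate that does not depend on the strength of the confinement. Its proof combines the Helffer--Sj\"ostrand representation \cite{HS} with the exponential weights of Combes and Thomas \cite{CT}.

Let $u_1,\dots,u_n$ be distinct. The matrix $\Sigma=(\varrho(u_j-u_k))_{j,k}$ is invertible, because $\sigma$ has a density. Let $V_1,\dots,V_n\ge0$ be smooth convex functions on $\R$ whose derivatives of order two and higher are bounded. Let $\mathrm m$ be the probability measure on $\R^n$ with density proportional to $\e^{-\mathcal U}$, where $\mathcal U(x)=\frac12\langle x,\Sigma^{-1}x\rangle+\sum_jV_j(x_j)$.

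\begin{lemma}\label{lem:HS}
Assume \eqref{AN}. Let $F,G:\R^n\to\R$ be bounded and $1$-Lipschitz for the maximum norm. Suppose that $F$ depends only on the coordinates with $u_j\le0$, and $G$ only on those with $u_j\ge t$. Then $|\Cov_{\mathrm m}(F,G)|\le\frac92\varrho(0)\e^{-\kappa t}$.
\end{lemma}

\begin{proof}
After mollifying, we may assume that $F$ and $G$ are smooth, with gradients of $\ell^1$-norm at most $1$. Put
\[
D=\operatorname{diag}(\e^{-\kappa u_j}),\qquad\Sigma_\kappa=D\Sigma D^{-1},\qquad|x|_\Sigma=\langle x,\Sigma x\rangle^{1/2}.
\]
Since $|x|_\Sigma\le\varrho(0)^{1/2}\sum_j|x_j|$,
\begin{equation}\label{grad}
|D\nabla G|_\Sigma\le\varrho(0)^{1/2}\e^{-\kappa t}\quad\text{and}\quad|D^{-1}\nabla F|_\Sigma\le\varrho(0)^{1/2}.
\end{equation}
Write $\hat x(\xi)=\sum_jx_j\e^{i\xi u_j}$. Fourier inversion, \eqref{AN}, and the Cauchy--Schwarz inequality give
\begin{equation}\label{sector}
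|\langle x,(\Sigma_\kappa-\Sigma)y\rangle|=\left|\int_\R\hat x(\xi)\overline{\hat y(\xi)}\,[S(\xi-i\kappa)-S(\xi)]\,\d\xi\right|\le\tfrac12|x|_\Sigma|y|_\Sigma.
\end{equation}

Let $\{z_s\}_{s\in\R}$ be the stationary solution of $\d z_s=-\nabla\mathcal U(z_s)\,\d s+\sqrt2\,\d W_s$ in $\R^n$, and let $P_s$ be its semigroup. Its invariant law is $\mathrm m$. The derivative $\mathcal J_{r,s}$ of its flow solves $\partial_s\mathcal J_{r,s}=-\nabla^2\mathcal U(z_s)\mathcal J_{r,s}$, starting from the identity at $s=r$. Thus $\|\mathcal J_{r,s}\|\le\e^{-(s-r)/\|\Sigma\|}$. It follows that
\[
w_s=\int_{-\infty}^s\mathcal J_{r,s}\nabla G(z_r)\,\d r
\]
is a bounded stationary process, with bounded derivative $\dot w_s=-\nabla^2\mathcal U(z_s)w_s+\nabla G(z_s)$. Integration by parts and stationarity yield
\begin{align*}
\Cov_{\mathrm m}(F,G)&=\int_0^\infty\d s\int\langle\nabla G,\nabla P_sF\rangle\,\d\mathrm m\\
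&=\int_0^\infty\E\langle\mathcal J_{0,s}\nabla G(z_0),\nabla F(z_s)\rangle\,\d s=\E\langle w_0,\nabla F(z_0)\rangle.
\end{align*}
Set $y=D\Sigma^{-1}w_0$, so that $Dw_0=\Sigma_\kappa y$. The matrix $\nabla^2\mathcal U-\Sigma^{-1}$ is diagonal and nonnegative, and $\E|Dw_s|^2$ is constant in $s$. Therefore
\[
0=\E\langle Dw_0,D\dot w_0\rangle\le-\E\langle\Sigma_\kappa y,y\rangle+\E\langle\Sigma_\kappa y,D\nabla G(z_0)\rangle.
\]
By \eqref{grad} and \eqref{sector}, this implies that $\frac12\E|y|_\Sigma^2\le\frac32\varrho(0)^{1/2}\e^{-\kappa t}\,\E|y|_\Sigma$. Hence $\E|y|_\Sigma\le3\varrho(0)^{1/2}\e^{-\kappa t}$. The same two bounds now give
\[
|\Cov_{\mathrm m}(F,G)|=|\E\langle\Sigma_\kappa y,D^{-1}\nabla F(z_0)\rangle|\le\tfrac32\varrho(0)^{1/2}\,\E|y|_\Sigma\le\tfrac92\varrho(0)\e^{-\kappa t}.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Proposition \ref{pr:rate}]
Let $s,s',h\in(0,1]$, and put
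\[
B=\Big\{\sup_{[0,t]}|Y|\le c\Big\},\qquad Y_1^*=\sup_{[-s,0]}|Y|,\qquad Y_2^*=\sup_{[t,t+s']}|Y|.
\]
Let $\phi(x)=(1-(x-c)_+/h)_+$. We apply Lemma \ref{lem:HS} on a finite grid in $[-s,t+s']$. Take $V_j=kV$ if $u_j\in[0,t]$ and $V_j=0$ otherwise, where $V$ is an admissible function that vanishes exactly on $[-c,c]$. Let $k\to\infty$, and then let the grid increase to a dense set. This gives
\[
|\Cov(\phi(Y_1^*),\phi(Y_2^*)\mid B)|\lesssim h^{-2}\e^{-\kappa t}.
\]
Let $B_i=\{Y_i^*\le c\}$. By Lemma \ref{lem:Lip}, $\E(|\phi(Y_i^*)-\1_{B_i}|\mid B)\lesssim h$. With $h=\e^{-\kappa t/3}$ we obtain
\[
|\P(B_1\cap B_2\mid B)-\P(B_1\mid B)\P(B_2\mid B)|\lesssim\e^{-\kappa t/3}.
\]
Both terms on the left are at least $q^2$, by (G1). Their logarithms therefore obey the same bound, which reads
\[
|g(t+s+s')-g(t+s')-g(t+s)+g(t)|\lesssim\e^{-\kappa t/3}.
\]
Summing over steps $s'\le1$ shows that $g(t+s)-g(t)$ has a limit as $t\to\infty$, and is within $O(\e^{-\kappa t/3})$ of it, uniformly in $s$. The limit is zero by \eqref{g}. A second summation, now over steps $s\le1$, finishes the proof.
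\end{proof}

\subsection{Positivity of the exponent}

\begin{proof}[Proof of part {\rm(4)}]
Suppose that $\sigma$ is not singular. Then the spectral measure of $\{Y(j)\}_{j\in\Z}$ dominates $\theta\1_E(\xi)\,\d\xi/(2\pi)$, for some $\theta>0$ and some symmetric set $E\subseteq[-\pi,\pi]$ of measure $2\pi m>0$. Let $\{\zeta_j\}$ be the stationary Gaussian sequence with the smaller spectral measure. Anderson's inequality \cite{Anderson} gives $f_c(n)\le\P\{\max_{1\le j\le n}|\zeta_j|\le c\}$. The covariance matrix of $(\zeta_1,\dots,\zeta_n)$ has eigenvalues in $[0,\theta]$ and trace $n\theta m$.

The variable $n^{-1}\sum_{j=1}^n(|\zeta_j|-c)_+$ has a mean $b>0$ that does not depend on $n$, and it is a $\sqrt{\theta/n}$-Lipschitz function of a standard normal vector. By Gaussian concentration, it vanishes with probability at most $\exp(-nb^2/(2\theta))$. Hence $\lambda(c)>0$. Moreover, at least $nm/2$ of the eigenvalues are $\ge\theta m/2$, so that
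\[
f_c(n)\le\e^{n/2}\,\E\exp\Big(-\frac1{2c^2}\sum_{j=1}^n\zeta_j^2\Big)\le\e^{n/2}\Big(1+\frac{\theta m}{2c^2}\Big)^{-nm/4}.
\]
Hence $\lambda(c)\to\infty$ as $c\downarrow0$. A positive convex function that vanishes at infinity is continuous and strictly decreasing, so $\lambda$ is a bijection.

Suppose now that $\sigma$ is singular. Write $Y=Y_R+Y^R$, where $Y_R$ carries the frequencies in $[-R,R]$. According to \cite[Theorem 2]{FFM}, a stationary Gaussian process with a singular, compactly supported spectral measure has exponent zero at every level. Applying this to $Y_R$, and (G1) to $Y^R$, we get $\lambda(c)\le-\log\P\{\sup_{[0,1]}|Y^R|\le c/2\}$. By martingale convergence in $C[0,1]$, the right-hand side tends to zero as $R\to\infty$.
\end{proof}

\subsection{Proof of Corollary \ref{cor:main}}

Under either hypothesis $\varrho$ is integrable. So $\sigma$ has a density, and $\lambda(c)>0$ by part (4). All the assertions now follow from parts (2) and (3), together with the identity $\E(T_{c,\alpha}^\mu)=1+\mu\int_1^\infty t^{\mu-1}\P\{T_{c,\alpha}>t\}\,\d t$.\qed

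\section{Examples}\label{sec:ex}

We first revisit the two families considered in \cite{KL}, and then show that some decay of correlations has to be assumed.

\subsection{Fractional Brownian motion}

Let $X$ be an fBm of index $\alpha\in(0,1)$. It satisfies \eqref{H} with $\delta=\alpha$, and \eqref{SLND} by \cite{Pitt}. The next lemma shows that all of Theorem \ref{th:main} applies. In particular,
\[
\P\{T_{c,\alpha}>t\}=C(c)\,t^{-\lambda(c)}\big(1+O(t^{-\kappa/3})\big),
\]
where $\kappa>0$ depends only on $\alpha$.

\begin{lemma}
Every fBm satisfies \eqref{DEC} and \eqref{AN}.
\end{lemma}

\begin{proof}
Let $m=\min(\alpha,1-\alpha)$. For $u\ge0$,
\[
2\varrho(u)=\e^{-\alpha u}+\e^{\alpha u}-\e^{\alpha u}(1-\e^{-u})^{2\alpha}=O(\e^{-mu}),
\]
which proves \eqref{DEC}. The spectral density is known (see \cite{Molchan}), and we recall the computation. For $\operatorname{Re}z>\alpha$, and by analytic continuation for $\operatorname{Re}z>-m$,
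\[
2\int_0^\infty\e^{-zu}\varrho(u)\,\d u=\frac1{z+\alpha}+\frac1{z-\alpha}-\frac{\Gamma(2\alpha+1)\Gamma(z-\alpha)}{\Gamma(z+\alpha+1)}.
\]
Add the values at $\pm iz$ and use the reflection formula to find that
\[
S(z)=\frac{\Gamma(2\alpha+1)\sin(\pi\alpha)}{2\pi^2}\cosh(\pi z)\,\Gamma(-\alpha+iz)\Gamma(-\alpha-iz)\qquad[|\operatorname{Im}z|<m].
\]
This function has no zeros in that strip. If $\Psi=\Gamma'/\Gamma$, then
\[
S'(z)/S(z)=\pi\tanh(\pi z)+i\Psi(-\alpha+iz)-i\Psi(-\alpha-iz).
\]
Since $\Psi(w)=\log w+O(1/|w|)$ as $|w|\to\infty$ in vertical strips, $S'/S$ is bounded on $|\operatorname{Im}z|\le m/2$. Hence $S(\xi-i\kappa)/S(\xi)\to1$ as $\kappa\downarrow0$, uniformly for $\xi\in\R$.
\end{proof}

\subsection{Linear SPDEs}

Let $U$ solve $\partial_tU=-(-\Delta_x)^{\gamma/2}U+\dot W$ on $(0,\infty)\times\R^d$, with $U(0,\cdot)=0$. The Gaussian noise has covariance $|t-s|^{-\nu}\|x-y\|^{-b}$, where $0\le\nu\le1$ and either $0<b<d$ or $b=d=1$. The first factor is read as a Dirac mass when $\nu=1$, and the second when $b=d$. Assume that $\vartheta:=b/\gamma<2-\nu$. It is shown in \cite[\S3.2]{KL} that $X(t)=U(t,0)$ is continuous and self-similar with index $\alpha=1-\frac12(\nu+\vartheta)\in(0,1)$, and that it satisfies \eqref{H} with $\delta=\alpha$. Condition \eqref{SLND} is proved there for $\nu>0$ and left open for $\nu=0$.

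\begin{lemma}
The process $X$ satisfies \eqref{DEC}. If $\nu=0$, then it does not satisfy \eqref{SLND}.
\end{lemma}

\begin{proof}
Let $t\ge4$. We take Fourier transforms in space and use $\int\e^{-s\|\xi\|^\gamma}\|\xi\|^{b-d}\,\d\xi\propto s^{-\vartheta}$. For $\nu<1$ this gives
\[
\E[X(1)X(t)]\propto\int_0^1\d r\int_0^t\frac{\d s}{|s-r|^\nu(t+1-s-r)^\vartheta}.
\]
The range $s\le t/2$ contributes $O(t^{1-\nu-\vartheta})$. Since $\vartheta<2$, the range $s>t/2$ contributes $O(t^{-\nu}(1+t^{1-\vartheta})\log t)$. For $\nu=1$ the covariance is a multiple of $\int_0^1(t+1-2r)^{-\vartheta}\,\d r=O(t^{-\vartheta})$. In all cases it is $O((1+t^{2\alpha-1})\log t)$. Thus $\varrho(u)=O(u\e^{-\min(\alpha,1-\alpha)u})$ as $u\to\infty$, and \eqref{DEC} holds.

If $\nu=0$, then up to a constant factor $X(t)$ corresponds isometrically to the element $(1-\e^{-t\|\xi\|^\gamma})\|\xi\|^{-\gamma}$ of $L^2(\|\xi\|^{b-d}\d\xi)$. This element is holomorphic in $t$ on $\operatorname{Re}t>0$. So any variable that is orthogonal to $\{X(r)\}_{0<r<s}$ is orthogonal to every $X(t)$. The conditional variance in \eqref{SLND} is therefore zero.
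\end{proof}

\subsection{A finite critical moment}

The hypotheses of \cite{KL} do not suffice for an exact power law, or for \eqref{BS}. Let $W$ be a Brownian motion, let $\zeta=(\zeta_0,\zeta_1,\zeta_2)$ be an independent standard normal vector, and define $X(0)=0$ and
\[
X(t)=W(t)+\sqrt t\,m(\log t),\qquad\text{where}\quad m(u)=\zeta_0+\zeta_1\cos u+\zeta_2\sin u.
\]
This process is continuous and $\frac12$-self-similar, and it satisfies \eqref{H} with $\delta=\frac12$. Conditioning additionally on $\zeta$ shows that \eqref{SLND} holds with $\ell=1$.

\begin{proposition}
For this process $\lambda(1)=1$, but $\P\{T_{1,1/2}>t\}=O(t^{-1}(\log t)^{-3/2})$. In particular, $T_{1,1/2}$ has a finite moment of order $\lambda(1)$.
\end{proposition}

\begin{proof}
The Lamperti transform $Y_0$ of $W$ has generator $\frac12(\partial_x^2-x\partial_x)$. Let $\mathcal E(y)$ be its principal Dirichlet eigenvalue on $(y-1,y+1)$, which is an even function of $y$. After conjugation by $\e^{-x^2/4}$ and a translation, $\mathcal E(y)$ is the least Dirichlet eigenvalue on $(-1,1)$ of
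\[
\mathcal H+\frac{xy}4+\frac{y^2}8,\qquad\text{where}\quad\mathcal H=-\frac12\partial_x^2+\frac{x^2}8-\frac14.
\]
The ground state of $\mathcal H$ is the even function $v_0\propto(1-x^2)\e^{-x^2/4}$, with eigenvalue $1$. The next eigenvalue is at least $\frac12\pi^2-\frac14>4$. Let $v$ be a unit vector, and let $w$ be its component orthogonal to $v_0$. Since $\langle xv_0,v_0\rangle=0$, we have $|\langle xv,v\rangle|\le2\|w\|$. Consequently,
\[
\mathcal E(y)\ge\min_{r\ge0}\Big(1+3r^2-\frac{|y|r}2+\frac{y^2}8\Big)\ge1+\frac{y^2}{10}.
\]
Condition on $\zeta$ and partition $[0,u]$ finely. On each piece, enclose the moving interval $[-m(s)-1,-m(s)+1]$ in a slightly larger fixed one. Multiply the norms of the corresponding killed semigroups in $L^2$ of the standard normal law, and let the mesh tend to zero. Since the principal eigenvalue is continuous in the endpoints, we obtain
\[
\P\Big(\sup_{[0,u]}|Y_0+m|\le1\ \Big|\ \zeta\Big)\le\exp\Big(-\int_0^u\mathcal E(m(s))\,\d s\Big).
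\]
For $u\ge2\pi$ we have $\int_0^um(s)^2\,\d s\gtrsim u|\zeta|^2$. Averaging over $\zeta\in\R^3$ gives $f_1(u)\lesssim\e^{-u}u^{-3/2}$. This is the stated tail bound, and it implies that $\lambda(1)\ge1$.

Conversely, restricting to the event $\{\sup_\R|m|\le\eps\}$ shows that $\lambda(1)\le\lambda_W(1-\eps)$. The right-hand side tends to $\lambda_W(1)=1$ as $\eps\downarrow0$.
\end{proof}

In this example $\varrho$ does not tend to zero at all, and we do not expect the bound on $p$ in \eqref{DEC} to be optimal. The analogy with the strong Szeg\H{o} theorem suggests the following question.

\begin{OP}
Does the conclusion of Theorem \ref{th:main}(2) hold whenever \eqref{H} holds and $|\varrho(u)|\lesssim(1+|u|)^{-p}$ for some $p>1$?
\end{OP}

\end{document}
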